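# A short proof of the quenched invariance principle for random mass splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Hoffman proved a quenched invariance principle for the random walk that describes how mass spreads when independent particles on $\mathbb Z$ share it equally at each meeting. We give a short elementary proof. Conditionally on the environment, each particle is itself a copy of the quenched walk. The law of large numbers for the particles therefore gives the invariance principle for a walk with a random starting point slightly to the left of the origin, and likewise slightly to the right. The walk from the origin is squeezed between these two. The proof also applies to deterministic initial configurations.

## 1. The model and the results

Place finitely many particles at each site of $\mathbb Z$. Particle $j$ starts at $x_j$ and performs a discrete-time simple symmetric random walk $S^j=(S^j_t)_{t\ge0}$, independently of the other particles. Put

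$$
e^\pm(t,y)=\#\{j: S^j_t=y,\ S^j_{t+1}=y\pm1\},\qquad v(t,y)=e^+(t,y)+e^-(t,y).
$$

The *environment* is $\omega=(e^\pm(t,y))_{t\ge0,\,y\in\mathbb Z}$. We write $\mathbb P$ and $\mathbb E$ for probability and expectation for the particle system. A point $(t,y)$ is *occupied* if $v(t,y)>0$.

Given $\omega$ and an occupied point $(0,x)$, the *quenched law* $P^\omega_x$ is the law of the Markov chain $X$ with $X_0=x$ and

$$
P^\omega_x(X_{t+1}=y\pm1\mid X_t=y)=\frac{e^\pm(t,y)}{v(t,y)}. \tag{1}
$$

This chain visits only occupied points, so it is well defined. We say that *the invariance principle holds in $\omega$* if, under $P^\omega_0$, the process $(X_{\lfloor ns\rfloor}/\sqrt n)_{s\ge0}$ converges weakly in the Skorohod topology to a standard Brownian motion $B$.

**Theorem 1** (Banerjee and Hoffman [1, Theorem 1]). *Let the numbers $v(0,x)$ be independent Poisson$(1)$ variables, and let $d\tilde{\mathbb P}=v(0,0)\,d\mathbb P$. Then the invariance principle holds in $\tilde{\mathbb P}$-almost every $\omega$.*

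In [1] the environment is also defined at negative times. These do not enter (1), so we omit them.

Suppose a unit mass starts at the origin, and at each time the particles at a site share their mass equally. By (1), the mass at $(t,y)$ satisfies the same recursion and initial condition as $P^\omega_0(X_t=y)$, so the two are equal. Theorem 1 thus shows that the rescaled mass distribution converges almost surely to the standard normal law.

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [1]. It applies a theorem of Rassoul-Agha and Seppäläinen [7], which rests on the martingale approximation theory of Kipnis–Varadhan, Maxwell–Woodroofe and Derriennic–Lin. Three inputs are needed:

- an invariant measure for the environment seen from the walk;
- ergodicity of that measure, proved with a Kakutani skyscraper;
- the bound $O(\sqrt n\log^3n)$ on the variance of the quenched mean, proved by analysing the excursions and holding times of two walks in a common environment.

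The method of Bolthausen and Sznitman [3], mentioned in [1] as a possible alternative, also relies on estimating how often two walks meet.

### What is new

The proof below uses none of these three inputs, no martingale approximation, and no estimate on meetings of walks or particles. It also uses neither stationarity nor the Poisson law, so it gives the following stronger statement.

**Theorem 2.** *Fix an initial configuration with a particle at $0$. Let $m^+(r)$ and $m^-(r)$ be the numbers of particles starting at even sites of $[0,r]$ and $[-r,0]$, respectively. Suppose that, for both signs,*

$$
m^\pm(r)/\log r\longrightarrow\infty\qquad(r\to\infty). \tag{2}
$$

*Then the invariance principle holds in $\mathbb P$-almost every $\omega$.*

*Proof of Theorem 1 from Theorem 2.* For the Poisson configuration, the strong law of large numbers gives $m^\pm(r)\sim r/2$ almost surely. Condition on the initial configuration and apply Theorem 2. The invariance principle then holds in $\mathbb P$-almost every $\omega$ with $v(0,0)>0$, and hence in $\tilde{\mathbb P}$-almost every $\omega$. ∎

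### Notation and standard facts

Let $\mathcal C=C([0,\infty),\mathbb R)$, a Polish space under locally uniform convergence. For a lattice path $\gamma$, let $R_n\gamma\in\mathcal C$ be the function $s\mapsto\gamma_{ns}/\sqrt n$, with $\gamma$ interpolated linearly between integer times. The symbol $\Rightarrow$ denotes convergence in law.

Besides the basic theory of weak convergence (the portmanteau, Slutsky and Prokhorov theorems [2]), we use three textbook facts.

- **(a) Donsker's theorem** [2]. If $S$ is a simple symmetric random walk from $0$, then $R_nS\Rightarrow B$ in $\mathcal C$.
- **(b) Hoeffding's inequality** [5]. If $A$ is the average of $m$ independent variables with values in $[-1,1]$, then $\mathbb P(|A-\mathbb EA|\ge\varepsilon)\le2e^{-m\varepsilon^2/2}$.
- **(c) Countably many test functions suffice** [6, Chapter II, §6]. On a separable metric space there is a countable family of continuous functions $F$, with $|F|\le1$, such that probability measures $\mu_n$ converge weakly to a probability measure $\mu$ whenever $\int F\,d\mu_n\to\int F\,d\mu$ for every $F$ in the family.

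## 2. Proof of Theorem 2

The starting points $x_j$ are now fixed.

### Step 1. Each particle is a quenched walk

The environment records how many particles step up from a given point, but not which ones.

**Lemma 3.** *For each particle $j$, the conditional law of $S^j$ given $\omega$ is $P^\omega_{x_j}$.*

*Proof.* Fix $t$. Let $\mathcal G_t$ be the $\sigma$-field generated by the whole environment $\omega$ and the positions of all particles up to time $t$. For each particle $i$, let $\xi_i$ be the indicator that $S^i_{t+1}=S^i_t+1$, and let $M_i=\{S^i_t=S^j_t\}\in\mathcal G_t$.

Fix $i$ and transform the particle system as follows. On $M_i$, exchange the trajectories of $i$ and $j$ after time $t$. Off $M_i$, do nothing. This preserves $\mathbb P$, because the steps taken from time $t$ onward are i.i.d. and independent of the positions up to time $t$. It changes neither $\omega$ nor any position up to time $t$, so it fixes every event in $\mathcal G_t$. On $M_i$ it exchanges $\xi_i$ and $\xi_j$. Therefore

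$$
\mathbf 1_{M_i}\,\mathbb E[\xi_j\mid\mathcal G_t]=\mathbb E[\mathbf 1_{M_i}\xi_i\mid\mathcal G_t].
$$

Sum over all $i$, including $i=j$. Only the finitely many $i$ with $|x_i-x_j|\le2t$ contribute, and we obtain

$$
v(t,S^j_t)\,\mathbb E[\xi_j\mid\mathcal G_t]=\mathbb E[e^+(t,S^j_t)\mid\mathcal G_t]=e^+(t,S^j_t).
$$

Divide by $v(t,S^j_t)\ge1$ and use the tower property. Given $\omega$ and $S^j_0,\dots,S^j_t$, particle $j$ steps up with probability $e^+(t,S^j_t)/v(t,S^j_t)$. This is the transition rule (1), and it holds for every $t$. ∎

### Step 2. Random starting points

Let $I_n^+$ and $I_n^-$ be the sets of particles starting at even sites of $[0,n^{1/4}]$ and $[-n^{1/4},0]$, respectively. Both sets are finite and nonempty. Let $z_n^\pm$ be the starting point of a uniformly chosen particle of $I_n^\pm$, the choice being independent of everything else.

**Lemma 4.** *For $\mathbb P$-almost every $\omega$ and for each sign, the quenched walk started at $z_n^\pm$ and rescaled by $R_n$ converges in law to $B$ in $\mathcal C$.*

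*Proof.* Fix a sign and drop it from the notation. Let $F:\mathcal C\to[-1,1]$ be continuous, and put

$$
A_n=\frac1{|I_n|}\sum_{j\in I_n}F(R_nS^j).
$$

Since $|z_n|/\sqrt n\le n^{-1/4}$, fact (a) and Slutsky's theorem give

$$
\mathbb EA_n=\mathbb EF\big(R_nS+z_n/\sqrt n\big)\longrightarrow\mathbb EF(B).
$$

The summands of $A_n$ are independent under $\mathbb P$, and $|I_n|/\log n\to\infty$ by (2). So (b) shows that $\sum_n\mathbb P(|A_n-\mathbb EA_n|\ge\varepsilon)<\infty$ for every $\varepsilon>0$. By the Borel–Cantelli lemma, $A_n\to\mathbb EF(B)$ almost surely.

Now condition on $\omega$. Lemma 3 and the bounded convergence theorem for conditional expectations give

$$
\frac1{|I_n|}\sum_{j\in I_n}E^\omega_{x_j}F(R_nX)=\mathbb E[A_n\mid\omega]\longrightarrow\mathbb EF(B)\qquad\text{almost surely.}
$$

The left side is the expectation of $F$ for the rescaled quenched walk started at $z_n$. Outside a single null set, this convergence holds for every $F$ in the countable family (c). ∎

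### Step 3. The squeeze

Fix an environment $\omega$ for which Lemma 4 holds with both signs. All probabilities from here on refer to this fixed $\omega$.

Independently at each occupied point $(t,y)$, draw one arrow, which points to $(t+1,y\pm1)$ with probability $e^\pm(t,y)/v(t,y)$. For occupied $(0,x)$, let $X^x$ be the path that follows the arrows from $(0,x)$. It uses a fresh arrow at each step, so its law is $P^\omega_x$.

Paths started at even sites keep their order. Indeed, the difference of two such paths is always even, changes by at most $2$ in one step, and stays at $0$ once it reaches $0$.

Choose $z_n^\pm$ independently of the arrows, and set $L_n=R_nX^{z_n^-}$ and $U_n=R_nX^{z_n^+}$. The points $z_n^-\le0\le z_n^+$ are even, so

$$
L_n(s)\le R_nX^0(s)\le U_n(s)\qquad\text{for all }s\ge0. \tag{3}
$$

By Lemma 4, $L_n\Rightarrow B$ and $U_n\Rightarrow B$. In particular, the pairs $(L_n,U_n)$ are tight in $\mathcal C\times\mathcal C$.

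Let $(L,U)$ be any subsequential limit in law. Both $L$ and $U$ are standard Brownian motions, and $L\le U$ almost surely because this is a closed condition. For each $s$, the variable $U(s)-L(s)$ is thus nonnegative with mean zero, so it vanishes almost surely. By continuity, $U=L$.

It follows that $U_n-L_n\to0$ in probability in $\mathcal C$. By (3), also $R_nX^0-L_n\to0$ in probability. Slutsky's theorem now gives $R_nX^0\Rightarrow B$ in $\mathcal C$.

Finally, $|X^0_{\lfloor ns\rfloor}/\sqrt n-R_nX^0(s)|\le n^{-1/2}$ for all $s$. Hence $(X^0_{\lfloor ns\rfloor}/\sqrt n)_{s\ge0}\Rightarrow B$ in the Skorohod topology. This proves Theorem 2, and with it Theorem 1. ∎

## 3. Sources of the ideas

The model and its description by a random walk in a random environment are from [1]. Exchanging the labels of independent particles when they meet is a classical device, used for example by Harris [4]. Lemma 3 is an analogue of the fact that a loop soup is recovered from its edge-crossing numbers by uniform pairing at each site; see Werner [9]. The arrows in Step 3 are the standard coalescing construction of walks in a space-time environment; see Schertzer, Sun and Swart [8].

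The contribution of this note is to combine these tools so that the quenched theorem follows from the law of large numbers for the independent particles that generate the environment.
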